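\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spa}{span}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Global branches for sign-changing Helmholtz equations]{Global branches for nonlinear Helmholtz equations with sign-changing diffusion coefficient}
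\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Global bifurcation; multiple eigenvalues; Helmholtz equation; $\mathtt T$-coercivity}

\begin{abstract}
For cubic Helmholtz equations with a weakly $\mathtt T$-coercive, sign-changing diffusion coefficient, Mandel, Moitier and Verf\"urth proved Rabinowitz' alternative at eigenvalues of odd multiplicity. We obtain global results at every eigenvalue. The continuum of complex-valued solutions is always unbounded. An eigenvalue of multiplicity $m$ emits $m$ pairs of analytic arcs of real solutions, and each arc lies in a component that is unbounded, reaches another eigenvalue, or contains a loop. For a nondegenerate nonlinearity of one sign, the eigenvalue also emits $m$ piecewise analytic families of real solutions that reach every energy level and draw continuous unbounded curves in the bifurcation diagram. Examples in a disc show that real continua can be compact, so that neither loops nor jumps can be excluded.
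\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global structure of the set of solutions of
\begin{equation}\label{eq:NL}
 -\diver(\sigma(x)\nabla u)-\lambda\,c(x)\,u=\kappa(x)|u|^2u\quad\text{in }\Omega,\qquad u\in H_0^1(\Omega;\K).
\end{equation}
Here $\Omega\subset\R^N$ is bounded, $\lambda\in\R$, $\K\in\{\R,\C\}$, and $\sigma$ takes both signs. If the linear part is weakly $\mathtt T$-coercive in the sense of \cite{BCZ,BCC}, its eigenvalues form a sequence $(\lambda_j)_{j\in\Z}$ with $\lambda_j\to\pm\infty$ as $j\to\pm\infty$.

For $\K=\R$, Mandel, Moitier and Verf\"urth \cite[Theorem~2.1]{MMV} proved that every $(0,\lambda_j)$ is a bifurcation point. If the multiplicity is odd, they showed that the bifurcating continuum is unbounded or contains another trivial solution. If it is even, their theorem provides only a sequence of small solutions. Their computations suggest that an unbounded curve starts at each eigenvalue, and they proved unboundedness for an interval with two homogeneous layers. We know of no stronger result for \eqref{eq:NL}.

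\medskip

Under the hypotheses of \cite[Theorem~2.1]{MMV}, and for an eigenvalue $\lambda_j$ of any multiplicity $m$, we prove the following.
\begin{enumerate}[(i)]
\item At least $m$ pairs of analytic arcs of real solutions start at $(0,\lambda_j)$. Each lies in a component that is unbounded, reaches another eigenvalue, or contains a loop through $(0,\lambda_j)$. Examples show that the last two cases cannot be dropped.
\item For $\K=\C$ no alternative is needed. A piecewise analytic path of solutions always leads from $(0,\lambda_j)$ to infinity.
\item If $\kappa$ has one sign and does not annihilate an eigenfunction, then $m$ distinct families of real solutions start at $(0,\lambda_j)$ and reach every energy level of that sign. They may jump at isolated levels, but their images in the energy--$\lambda$ diagram are continuous. For $\kappa>0$ this gives infinitely many solutions for every $\lambda\in\R$.
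\end{enumerate}

\medskip

We relate these statements to earlier work. After a finite-dimensional reduction, the local part of (i) is the classical argument of B\"ohme \cite{Boe} and Marino \cite{Mar}. Its global part is in the spirit of Dancer \cite{Dan73} and Buffoni--Toland \cite{BT}, who continue a nondegenerate analytic arc. We avoid nondegeneracy by using a parity theorem of Sullivan \cite{Sul}.

The mechanism behind (ii) is that a circle symmetry allows eigenvalues to be counted in $\Z$ rather than modulo two. It is known from the work of Ize \cite{Ize} and from the equivariant degrees of Dancer \cite{Dan85} and Rybicki \cite{Ryb}; see \cite{GR} for strongly indefinite functionals. We give a direct proof on complex projective spaces.

For (iii) we prescribe the energy and solve for $\lambda$, following Il'yasov \cite{Ily}. The closest result is that of Ramos Quoirin, Siciliano and Silva \cite{RSS}, who construct continuous energy curves when the corresponding Rayleigh quotient is semibounded; see also \cite{ISS,ABH}. Our quotient is unbounded in both directions, and we treat it by a Galerkin limit of minimax values, as in limit index theory \cite{Li}. We also obtain piecewise analytic families of solutions over the curves. In \cite[Theorem~6.3]{MMV}, infinitely many solutions are found under an additional inequality for the eigenfunctions, which is verified there only for the two-layer interval. We do not need it.

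\subsection{Physical motivation}
Equation \eqref{eq:NL} describes a time-harmonic electric field in a Kerr waveguide containing a material of negative permeability \cite[Section~1.1]{MMV}. The amplitude $u$ of such a field is complex in general, which is the reason for considering both choices of $\K$.

\subsection{Notation}
We write $H=H_0^1(\Omega;\K)$ and
\[
 a(u,v)=\int_\Omega\sigma\nabla u\cdot\nabla v\,dx,\qquad (u,v)_c=\int_\Omega c\,uv\,dx,\qquad Q(u)=\int_\Omega\kappa|u|^4\,dx.
\]
For $\K=\C$, bilinear forms are replaced by the real parts of their sesquilinear extensions. Thus $H$ is always a real Hilbert space, and analytic means real analytic. We put $\|u\|_c^2=(u,u)_c$ and $S=\{v\in H:\|v\|_c=1\}$. The energy $\frac12a(u,u)-\frac\lambda2\|u\|_c^2-\frac14Q(u)$ of a solution equals $\frac14Q(u)$. Statements of \cite{MMV} are numbered as in the arXiv version.

\subsection{Outline}
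The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:lin} prepares the linear theory. Section~\ref{sec:bif} proves (i) and (ii), and Section~\ref{sec:var} proves (iii). The examples are constructed in Section~\ref{sec:ex}.

\section{Main results}\label{sec:main}

The first two hypotheses are those of \cite{MMV}.

\begin{assumption}\label{A}
The set $\Omega\subset\R^N$ is a bounded domain with $N\le3$, and $\Omega_\pm$ are disjoint nonempty open subsets whose union is dense in $\Omega$. The real functions $\sigma,1/\sigma,c,1/c,\kappa$ belong to $L^\infty(\Omega)$, with $c>0$ on $\Omega$ and $\pm\sigma>0$ on $\Omega_\pm$.
\end{assumption}

\begin{assumption}\label{B}
For some isomorphism $\mathtt T$ of $H_0^1(\Omega;\R)$, the form $a(u,\mathtt Tv)$ is coercive up to a compact perturbation.
\end{assumption}

By \cite[Corollary~4.5]{MMV}, the eigenvalues of $-c^{-1}\diver(\sigma\nabla\,\cdot)$, repeated according to multiplicity, then form a nondecreasing sequence $(\lambda_j)_{j\in\Z}$ with $\lambda_j\to\pm\infty$ as $j\to\pm\infty$. The eigenfunctions are complete in $L^2(\Omega)$. Let $\mathcal S^\K\subset H\times\R$ be the closure of the set of solutions $(u,\lambda)$ with $u\ne0$, and let $\mathcal C_j^\K$ be the connected component of $(0,\lambda_j)$ in $\mathcal S^\K$.

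\begin{thm}\label{thm:bif}
Assume \ref{A} and \ref{B}, and let $\lambda_j$ have multiplicity $m\ge1$.
\begin{enumerate}[(a)]
\item There are $m$ continuous curves $[0,\tau_1)\ni\tau\mapsto(u^i(\tau),\mu^i(\tau))$ of real solutions starting at $(0,\lambda_j)$. For $\tau>0$ they are analytic, $\|u^i(\tau)\|_c^2=\tau$, and $u^i(\tau)\ne\pm u^k(\tau)$ if $i\ne k$.
\item Let $Y$ be any connected component of the set of nontrivial real solutions with $(0,\lambda_j)\in\overline Y$. Then at least one of the following holds:
\begin{enumerate}[(I)]
\item $Y$ is unbounded;
\item $Y$ contains an open arc joining $(0,\lambda_j)$ to some $(0,\lambda_k)$ with $\lambda_k\neq\lambda_j$;
\item $Y\cup\{(0,\lambda_j)\}$ contains a simple closed curve through $(0,\lambda_j)$.
\end{enumerate}
\item The set $\mathcal C_j^\C$ is unbounded. It contains a continuous, piecewise analytic path that starts at $(0,\lambda_j)$ and along which $\|u\|_{H_0^1}+|\lambda|\to\infty$.
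\end{enumerate}
\end{thm}

In one dimension the real continua are unbounded for arbitrary coefficients. This answers the one-dimensional part of the third open problem in \cite{MMV}.

\begin{cor}\label{cor:1D}
Assume \ref{A} with $N=1$. Then \ref{B} holds, all eigenvalues are simple, and the sets $\mathcal C_j^\R$ are unbounded and pairwise disjoint. After a shift of the indices, every nontrivial $(u,\lambda)\in\mathcal C_j^\R$ has rotation number
\begin{equation}\label{eq:rot}
 \frac1\pi\int_\Omega\frac{\sigma u'^2+(\lambda c+\kappa u^2)u^2}{u^2+\sigma^2u'^2}\,dx=j.
\end{equation}
\end{cor}

To obtain unbounded families of real solutions in higher dimensions we add a sign condition.

\begin{assumption}\label{C}
We have $\kappa\ge0$, and $\kappa\phi\not\equiv0$ for every eigenfunction $\phi$.
\end{assumption}

This holds if $\kappa>0$ almost everywhere. It also holds if $\kappa\geq0$ is positive on some nonempty open set and no eigenfunction vanishes on that set. The case $\kappa\le0$ is covered by changing the signs of $\sigma$, $\lambda$ and $\kappa$.

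\begin{thm}\label{thm:var}
Assume \ref{A}, \ref{B} and \ref{C}, and let $\K=\R$. For $j\in\Z$ there are continuous, strictly decreasing functions $\Lambda_j:[0,\infty)\to\R$ with $\Lambda_j(0)=\lambda_j$ and $\Lambda_j\le\Lambda_{j+1}$, and maps $u_j:(0,\infty)\to H$, with the following properties.
\begin{enumerate}[(a)]
\item For every $s>0$, the pair $(u_j(s),\Lambda_j(s))$ solves \eqref{eq:NL} and has energy $s^2/4$. Moreover $u_i(s)\ne\pm u_j(s)$ for $i\ne j$, and $u_j(s)\to0$ in $H$ as $s\to0$.
\item The maps $u_j$ and $\Lambda_j$ are analytic outside a set that is finite in every bounded interval. At the points of this set, $u_j$ has one-sided limits in $H$.
\item If $\kappa>0$ almost everywhere on a nonempty open subset of $\Omega_+$, then $\Lambda_j(s)\to-\infty$ as $s\to\infty$. For every $\lambda\in\R$ there are then infinitely many solutions, with energies tending to infinity, and a nontrivial solution of least energy.
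\end{enumerate}
\end{thm}

The last result shows that the differences between the real and complex statements are unavoidable.

\begin{thm}\label{thm:ex}
Let $\Omega$ be the unit disc in $\R^2$. Each of the following occurs for coefficients satisfying \ref{A} and \ref{B}, with $\|\kappa-1\|_\infty$ as small as we please.
\begin{enumerate}[(a)]
\item For a double eigenvalue $\lambda_j$, the set $\mathcal C_j^\R$ is compact and contains no trivial solution other than $(0,\lambda_j)$.
\item For two simple eigenvalues $\lambda_j<\lambda_{j+1}$, the set $\mathcal C_j^\R=\mathcal C_{j+1}^\R$ is compact.
\end{enumerate}
\end{thm}

\begin{rem}
In example (a), only case (III) of Theorem~\ref{thm:bif} occurs, so Rabinowitz' alternative is false for real solutions at even multiplicity. In both examples the family $u_j$ of Theorem~\ref{thm:var} must jump, since otherwise it would be an unbounded connected subset of $\mathcal C_j^\R$.
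\end{rem}

\section{Linear theory}\label{sec:lin}

Assumptions \ref{A} and \ref{B} are in force from now on. By \cite[Proposition~4.1]{MMV} there is $\ell\in\R$ such that $a+\ell(\cdot,\cdot)_c$ is represented on $H$ by a bounded, self-adjoint, invertible operator. Its modulus defines an equivalent inner product $\skp\cdot\cdot$, with norm $\|\cdot\|$. Its sign $J$ is an isometric involution, and
\[
 a(u,v)+\ell(u,v)_c=\skp{Ju}{v}.
\]
This form is positive definite on an infinite-dimensional subspace of $H_0^1(\Omega_+)$ and negative definite on one of $H_0^1(\Omega_-)$. Hence there is an orthonormal basis $(e_i)_{i\in\Z}$ of $H^1_0(\Omega;\R)$ with $Je_i=e_i$ for $i\ge1$ and $Je_i=-e_i$ for $i\le0$. We work with this basis rather than with the eigenfunctions.

Let $P_n$ be the orthogonal projector onto $H_n=\spa_\K\{e_i:-n<i\le n\}$, and put $S_n=S\cap H_n$. The projector $P_n$ commutes with $J$. We also write $H_\infty=H$ and $P_\infty=I$. Since $H$ embeds compactly into $L^4(\Omega)$, there are constants $M_\eps$ and $\eta_n\to0$ with
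\begin{equation}\label{eq:ehr}
 \|v\|_{L^4}\le\eps\|v\|+M_\eps\|v\|_c\quad(v\in H,\ \eps>0),\qquad \|v\|_{L^4}\le\eta_n\|v\|\quad(v\perp H_n).
\end{equation}
Define $C$ and $G$ by $\skp{Cu}{w}=(u,w)_c$ and $G=\frac14\nabla Q$. Both send weakly convergent sequences to strongly convergent ones, and \eqref{eq:NL} reads
\[
 Ju=(\lambda+\ell)Cu+G(u).
\]

We number the eigenvalues so that $\lambda_0<-\ell<\lambda_1$. Let $\lambda^n_{-n+1}\le\dots\le\lambda_n^n$ be the eigenvalues of $a$ with respect to $(\cdot,\cdot)_c$ on $H_n$.

\begin{lem}\label{lem:gal}
For every $j\in\Z$ we have $\lambda_j^n\to\lambda_j$ as $n\to\infty$.
\end{lem}

\begin{proof}
Sylvester's law of inertia gives $\lambda_0^n<-\ell<\lambda_1^n$. The numbers $(\lambda_j+\ell)^{-1}$ are the nonzero eigenvalues of $JC$, and hence of $C^{1/2}JC^{1/2}$, with multiplicities. Likewise, the numbers $(\lambda_j^n+\ell)^{-1}$ are the nonzero eigenvalues of $C^{1/2}JP_nC^{1/2}$. These compact self-adjoint operators converge in norm to $C^{1/2}JC^{1/2}$. By the min-max principle, their $k$-th largest positive eigenvalues converge for every $k$, and so do their $k$-th smallest negative ones.
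\end{proof}

\section{Proof of Theorem~\ref{thm:bif} and Corollary~\ref{cor:1D}}\label{sec:bif}

\subsection{Known results on analytic sets}

We call a subset of $\R^d$ \emph{definable} if it belongs to the o-minimal structure $\R_{\rm an}$, and a map definable if its graph is. The restriction to a compact ball of a function analytic near that ball is definable. Definability is preserved by Boolean operations, products, projections and closures. We use the following facts from \cite[Section~4]{DM}.
\begin{enumerate}[(T1)]
\item A definable set has finitely many connected components. They are definable, and two points in one component are joined in it by a continuous definable path. A compact definable set has a finite triangulation in which finitely many given closed definable subsets are subcomplexes.
\item A bounded definable map on a bounded interval is analytic outside a finite set and has one-sided limits everywhere.
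\item A definable family of nonempty sets has a definable selection.
\item Let $D\subset\R^2$ be definable with finite vertical fibres. After removing finitely many points from the horizontal axis, $D$ is over each remaining interval a finite disjoint union of graphs of continuous definable functions.
\end{enumerate}

\begin{thm}[Sullivan \cite{Sul}]\label{thm:sul}
If $X$ is an analytic subset of an open set in $\R^d$ and $p\in X$, then the local Euler characteristic $\chi(X,X\setminus\{p\})$ is odd.
\end{thm}

\subsection{The normalized problem}

Writing $u=\sqrt\tau\,v$ with $v\in S$ leads to
\[
 \M=\{(v,\lambda,\tau)\in S\times\R\times[0,\infty):Jv=(\lambda+\ell)Cv+\tau G(v)\},\qquad \Pi(v,\lambda,\tau)=(\sqrt\tau\,v,\lambda).
\]
The map $\Pi$ is a homeomorphism from $\M\cap\{\tau>0\}$ onto the set of nontrivial solutions. The points of $\M$ with $\tau=0$ are the normalized eigenpairs. A triple belongs to $\M$ exactly when $v$ is a critical point on $S$ of
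\[
 f_\tau(v)=\tfrac12a(v,v)-\tfrac\tau4Q(v)\qquad\text{and}\qquad\lambda=\lambda(v,\tau):=a(v,v)-\tau Q(v).
\]
Critical points of $f_\tau$ on $S_n$ correspond in the same way to solutions of
\begin{equation}\label{eq:gal}
 Jv=P_n[(\lambda+\ell)Cv+\tau G(v)],\qquad v\in S_n.
\end{equation}

\begin{lem}\label{lem:cpt}
A bounded sequence of solutions of \eqref{eq:gal} with $n=n_k\to\infty$, where $n_k=\infty$ is allowed, has a subsequence converging to a point of $\M$. Moreover, the preimage in $\M$ of a bounded set under $\Pi$ is bounded. In particular, $\Pi:\M\to H\times\R$ is proper.
\end{lem}

\begin{proof}
Along a weakly convergent subsequence, the right-hand side of \eqref{eq:gal} converges strongly. This proves the first claim. If $u=\sqrt\tau\,v$ and $\lambda$ are bounded, then so is $\tau=\|u\|_c^2$, and
\[
 \|v\|=\|Jv\|\lesssim\|v\|_c+\|u\|_{L^4}^2\|v\|_{L^4}\lesssim\|v\|_{L^4}.
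\]
Now \eqref{eq:ehr} bounds $\|v\|$.
\end{proof}

Let $\M_R$ be the intersection of $\M$ with the closed ball of radius $R$ in $H\times\R^2$. The next reduction is of the type used in \cite{AZ}.

\begin{lem}\label{lem:fin}
For every $R$ there are $n$ and an analytic embedding $\Phi$ of the open ball of radius $2R$ in $H_n\times\R^2$ into $H\times\R^2$ whose image contains $\M_R$. The set $\Phi^{-1}(\M_R)$ is compact and definable. Near each of its points with $\tau>0$ and $\|\Phi\|<R$, it is an analytic set.
\end{lem}

\begin{proof}
Write $v=x+w$ with $x\in H_n$ and $w\perp H_n$. The equation for $w$ is
\[
 w=(I-P_n)J[(\lambda+\ell)C(x+w)+\tau G(x+w)].
\]
For $\|(x,\lambda,\tau)\|<2R$ and $\|w\|\le2R$, the right-hand side and its derivative in $w$ are $O(\eta_n)$ by \eqref{eq:ehr}. For large $n$ there is therefore a unique solution $w$, and it is analytic in $(x,\lambda,\tau)$. Put $\Phi(x,\lambda,\tau)=(x+w,\lambda,\tau)$. Then $\Phi^{-1}(\M_R)$ lies in the closed ball of radius $R$. It is described by finitely many analytic equations and the inequalities $\tau\ge0$ and $\|\Phi\|^2\le R^2$.
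\end{proof}

We transfer the notion of definability to bounded subsets of $\M$ by means of $\Phi$. It does not depend on $R$ and $n$, because the transition maps are analytic. Analytic functions of $(v,\lambda,\tau)$ and the relations $v=\pm v'$ are definable. By (T1) and (T2), the components of the intersection of $\M$ with an open ball are open in $\M$ and are connected by piecewise analytic paths. In particular, $\M$ is locally connected.

\subsection{Proof of Theorem~\ref{thm:bif}}

\subsubsection*{Step 1: The local arcs}
Let $\K=\R$. Let $E$ be the eigenspace of $\lambda_j$, let $\Sigma=E\cap S$, and put
\[
 W=\{w\in H:(w,\xi)_c=0\text{ for all }\xi\in E\},\qquad b=a-\lambda_j(\cdot,\cdot)_c.
\]
The form $b$ is represented by a self-adjoint Fredholm operator with kernel $E$, so it induces an isomorphism $W\to W'$. For $g\in L^2(\Omega)$ define $\mathcal Rg\in W$ by $b(\mathcal Rg,w)=\int gw\,dx$ for all $w\in W$.

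The formula $v=(1-\|w\|_c^2)^{1/2}\xi+w$, with $\xi\in\Sigma$ and small $w\in W$, gives analytic coordinates on a neighbourhood of $\Sigma$ in $S$. In these coordinates
\[
 f_\tau(v)=\tfrac12\lambda_j+\tfrac12b(w,w)-\tfrac\tau4Q(v).
\]
For $|\tau|<\tau_0$, the implicit function theorem provides a unique small solution $w(\xi,\tau)$ of $\partial_wf_\tau=0$. It is analytic, odd in $\xi$, and equal to $\tau\mathcal R(\kappa\xi^3)+O(\tau^2)$. Hence the critical points of $f_\tau$ in a fixed neighbourhood of $\Sigma$ correspond to the critical points on $\Sigma$ of the even analytic function
\begin{equation}\label{eq:red}
 \varphi(\xi,\tau)=\frac{\lambda_j}2-\frac\tau4Q(\xi)-\frac{\tau^2}2\int_\Omega\kappa\xi^3\,\mathcal R(\kappa\xi^3)\,dx+O(\tau^3).
\end{equation}

By the Lusternik--Schnirelmann theorem, $\varphi(\cdot,\tau)$ has at least $m$ pairs of critical points. Using (T3) on $[0,\tau_0/2]$, we choose $m$ of them definably, one after the other, each different from the previous ones and their negatives. By (T2) they are analytic on some interval $(0,\tau_1)$. The corresponding solutions $(\sqrt\tau\,v,\lambda(v,\tau))$ tend to $(0,\lambda_j)$ as $\tau\to0$. This proves (a). Together with Lemma~\ref{lem:cpt}, it also shows that $\mathcal S^\K=\Pi(\M)$ for both choices of $\K$.

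\subsubsection*{Step 2: The alternative for real solutions}
Suppose that $Y$ is bounded. By Lemma~\ref{lem:cpt} and (T1), the set $\mathcal Y=\Pi^{-1}(Y)$ is definable and open in $\M$, and its closure $X$ is compact. We have $X\setminus\mathcal Y=X\cap\{\tau=0\}$, and this set contains a point with $\lambda=\lambda_j$. Triangulate $X$ so that the finitely many nonempty sets $X\cap\{\tau=0,\lambda=\lambda_k\}$ are subcomplexes. Let $\Gamma$ be the graph formed by the edges of the barycentric subdivision.

Let $p\in\mathcal Y$ be the barycentre of a $d$-simplex $\Delta$, and let $r$ be the number of simplices that contain $\Delta$ properly. The degree of $p$ in $\Gamma$ is $2^{d+1}-2+r$, while
\[
 \chi(X,X\setminus\{p\})=\sum_{\Delta'\supseteq\Delta}(-1)^{\dim\Delta'}\equiv1+r\pmod2.
\]
By Theorem~\ref{thm:sul} and Lemma~\ref{lem:fin}, $r$ is even. So every vertex of $\Gamma$ in $\mathcal Y$ has even degree.

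Some edge joins a vertex with $(\lambda,\tau)=(\lambda_j,0)$ to a vertex in $\mathcal Y$. Start along it and keep following unused edges. By parity this is always possible at vertices in $\mathcal Y$, so we eventually reach a vertex with $\tau=0$ for the first time. After erasing loops inside $\mathcal Y$, we obtain an open arc in $\mathcal Y$ with both endpoints in $\{\tau=0\}$. Its image under $\Pi$ gives (II) or (III). This proves (b).

\subsubsection*{Step 3: Unboundedness for complex solutions}
Let $\K=\C$. The set $\mathcal E$ of points of $\M$ with $(\lambda,\tau)=(\lambda_j,0)$ is the unit sphere of a complex vector space, hence connected. Let $\mathcal Y$ be the component of $\M$ containing it. Then $\mathcal Y$ is open and closed in $\M$, and invariant under $v\mapsto e^{i\theta}v$.

Suppose that $\mathcal Y$ is bounded, hence compact. Choose $d>0$ smaller than the distance from $\mathcal Y$ to $\M\setminus\mathcal Y$. Let $\mathcal O$ be the open $d$-neighbourhood of $\mathcal Y$ in $S\times\R\times[0,\infty)$. It is bounded and invariant, and its relative boundary does not meet $\M$. By Lemma~\ref{lem:cpt}, equation \eqref{eq:gal} has no solution on $\partial\mathcal O$ for large $n$.

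Let $v_n\in S_n$ be an eigenvector for $\lambda_j^n$. By Lemma~\ref{lem:gal}, $\|v_n\|\le|\lambda_j^n+\ell|\,\|Cv_n\|$ is bounded. So a subsequence of $(v_n,\lambda_j^n,0)$ converges to a point of $\mathcal E$. Fix a large $n$ for which this triple lies in $\mathcal O$.

The functions $f_\tau$ descend to the complex projective space $\mathbb P=S_n/S^1$. The set
\[
 U=\{([v],\tau)\in\mathbb P\times[0,\infty):(v,\lambda(v,\tau),\tau)\in\mathcal O\}
\]
is relatively open and bounded, and $\nabla f_\tau$ has no zero on its relative boundary. Therefore the Poincar\'e--Hopf index of $\nabla f_\tau$ in the slice $U_\tau$ does not depend on $\tau$. It is zero, because $U_\tau$ is empty for large $\tau$.

On the other hand, $f_0$ is induced by a Hermitian form. Perturb its eigenvalues slightly, keeping an eigenbasis that contains $v_n$, so that they become simple. This does not change the index in $U_0$. The critical points on $\mathbb P$ are now the eigenlines. They are nondegenerate with even Morse index, so each contributes $+1$. Since $[v_n]\in U_0$, the index is positive. This contradiction shows that $\mathcal Y$ is unbounded.

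\subsubsection*{Step 4: A path to infinity}
Closed bounded subsets of $\mathcal Y$ are compact. We can therefore cover $\mathcal Y$ by open subsets of diameter less than one, each connected by piecewise analytic paths, such that a bounded set meets only finitely many of them. Their intersection graph is connected, locally finite and infinite. By K\"onig's lemma it contains an infinite simple path starting at a set that meets $\mathcal E$. Concatenation gives a piecewise analytic path in $\mathcal Y$ from $\mathcal E$ to infinity. Its image under $\Pi$ lies in $\mathcal C_j^\C$ and tends to infinity by Lemma~\ref{lem:cpt}. This proves (c). \qed

\subsection{Proof of Corollary~\ref{cor:1D}}

Let $\Omega=(x_-,x_+)$ and $\K=\R$. Differentiation identifies $H$ with a hyperplane in $L^2(\Omega)$, and multiplication by $\sigma$ is invertible on $L^2(\Omega)$. Hence the self-adjoint operator $A$ representing $a$ in the standard inner product of $H$ is Fredholm. If $P$ is the orthogonal projector onto its kernel, then $\mathtt T=A+P$ is invertible and $a(u,\mathtt Tu)=\|Au\|^2_{H^1_0}$ is coercive up to the finite rank term $\|Pu\|_{H^1_0}^2$. So \ref{B} holds.

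We now use the Pr\"ufer angle; see \cite{BV} for linear problems with indefinite coefficients. By uniqueness for initial value problems, the eigenvalues are simple, and $(v,\sigma v')$ never vanishes for $(v,\lambda,\tau)\in\M$. Write $(v,\sigma v')=\varrho(\sin\theta,\cos\theta)$ with $\theta(x_-)=0$. Then
\[
 \theta'=\sigma^{-1}\cos^2\theta+(\lambda c+\tau\kappa v^2)\sin^2\theta .
\]
The integer $\theta(x_+)/\pi$ is continuous on $\M$ and even in $v$, and for $\tau>0$ it equals the left-hand side of \eqref{eq:rot}. It therefore defines a locally constant function on $\mathcal S^\R$.

For the linear initial value problem, $\partial_\lambda\theta(x_+)=\varrho(x_+)^{-2}\int cv^2\,dx>0$, and $\lambda$ is an eigenvalue exactly when $\theta(x_+)\in\pi\Z$. So the integer increases by one from each eigenvalue to the next. This gives \eqref{eq:rot} and the disjointness. Unboundedness now follows from Rabinowitz' alternative \cite{Rab71} in the form of \cite[Theorem~2.1]{MMV}. \qed

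\section{Variational methods}\label{sec:var}

In this section $\K=\R$ and Assumption \ref{C} holds.

\subsection{The problem with prescribed energy}

For $s\ge0$ and $v\in S$ put
\[
 F_s(v)=a(v,v)-s\,q(v),\qquad q(v)=Q(v)^{1/2}.
\]
The function $q$ has gradient $2B$, where $B(v)=G(v)/q(v)$ if $q(v)>0$ and $B(v)=0$ otherwise. H\"older's inequality for the measure $\kappa\,dx$ gives
\[
 \|B(v)\|\lesssim q(v)^{1/2}\lesssim\|v\|_{L^4},
\]
and it bounds $B'$ uniformly on $\{q>0\}$. Thus $B$ is Lipschitz, and it sends weakly convergent sequences to strongly convergent ones. The gradient of $F_s$ on $S_n$, where $n\le\infty$, is
\begin{equation}\label{eq:grad}
 \nabla_nF_s(v)=2\big(Jv-P_n[(\nu+\ell)Cv+sB(v)]\big),\qquad \nu=F_s(v)-\tfrac12\skp{\nabla_nF_s(v)}{v}.
\end{equation}

\begin{lem}\label{lem:PS}
Let $n_k\to\infty$, where $n_k=\infty$ is allowed. Let $s_k\to s$ and $v_k\in S_{n_k}$ with $F_{s_k}(v_k)\to\lambda$. Suppose that either $\nabla_{n_k}F_{s_k}(v_k)=0$, or $(v_k)$ is bounded and $\nabla_{n_k}F_{s_k}(v_k)\to0$. Then a subsequence of $(v_k)$ converges to a critical point of $F_s$ on $S$ with value $\lambda$.
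\end{lem}

\begin{proof}
In both cases the multipliers $\nu_k$ in \eqref{eq:grad} tend to $\lambda$. Hence $\|v_k\|\lesssim\|v_k\|_{L^4}+o(1)$, and $(v_k)$ is bounded by \eqref{eq:ehr}. Along a weakly convergent subsequence, \eqref{eq:grad} shows that $Jv_k$ converges strongly, and we can pass to the limit.
\end{proof}

A critical point $v$ of $F_s$ on $S$ with $q(v)=0$ would be an eigenfunction with $\kappa v=0$, which \ref{C} excludes. So the critical points with value $\lambda$ correspond exactly to the triples $(v,\lambda,\tau)\in\M$ with $\tau q(v)=s$. For $s>0$ these are the solutions $u=\sqrt\tau\,v$ with $Q(u)=s^2$.

\begin{lem}\label{lem:sard}
For every $R$, the set $\mathcal K_R=\{(v,\lambda,\tau)\in\M:|\lambda|\le R,\ \tau q(v)\le R\}$ is compact and definable, and $q$ has a positive minimum on it unless it is empty. For every $s\ge0$, the function $F_s$ has only finitely many critical values in $[-R,R]$.
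\end{lem}

\begin{proof}
By Lemma~\ref{lem:PS}, the corresponding set of triples $(v,\lambda,s)$ is compact. Since $q>0$ on it, $\tau=s/q(v)$ is continuous there. This proves the first assertion. Along a differentiable path in $\M$ we have $\lambda=F_s(v)$ with $s=\tau q(v)$, and $v$ is critical for $F_s$. Therefore
\begin{equation}\label{eq:slope}
 \dot\lambda=-q(v)\,\dot s .
\end{equation}
By (T1) and (T2), $\lambda$ is constant on each of the finitely many components of the definable set $\mathcal K_R\cap\{\tau q(v)=s\}$. Taking $R\ge s$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:var}}

\subsubsection*{Step 1: Minimax values}
Let $\gamma$ be the Krasnoselskii genus; for its properties and for the Lusternik--Schnirelmann theorem see \cite[Chapters~7 and 8]{Rab86}. For $n>|j|$ define
\[
 \Lambda_j^n(s)=\inf\Big\{\max_KF_s:\ K\subset S_n\text{ compact},\ K=-K,\ \gamma(K)\ge n+j\Big\}.
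\]
This is a critical value of $F_s$ on the compact manifold $S_n$. It is continuous and nonincreasing in $s$, nondecreasing in $j$, and $\Lambda_j^n(0)=\lambda_j^n$.

Let $Z_j$ be the closed span of $\{e_i:i\ge j\}$. The codimension of $Z_j\cap H_n$ in $H_n$ is $n+j-1$, so every admissible $K$ meets $Z_j$. Thus
\begin{equation}\label{eq:bounds}
 \beta_j(s):=\inf_{Z_j\cap S}F_s\le\Lambda_j^n(s)\le\lambda_j^n .
\end{equation}
If $v_k\in Z_j\cap S$ and $\|v_k\|\to\infty$, then $v_k/\|v_k\|\rightharpoonup0$. Since $J-I$ has finite rank on $Z_j$, it follows that $F_s(v_k)/\|v_k\|^2\to1$. Hence $\beta_j(s)$ is finite. Moreover $\beta_j(s)\to\infty$ as $j\to\infty$, because $\inf_{Z_j\cap S}\|v\|\to\infty$ by compactness of the embedding into $L^2(\Omega)$.

By Helly's selection theorem, Lemma~\ref{lem:gal} and a diagonal argument, there is a subsequence along which $\Lambda_j^n\to\Lambda_j$ pointwise on $[0,\infty)$ for all $j$. From now on $n$ belongs to this subsequence. We have $\Lambda_j(0)=\lambda_j$ and $\Lambda_j\le\Lambda_{j+1}$. By Lemma~\ref{lem:PS}, $\Lambda_j(s)$ is a critical value of $F_s$ on $S$.

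\subsubsection*{Step 2: Continuity}
Suppose that the monotone function $\Lambda_j$ jumps at some $s\ge0$, and let $\lambda$ be an interior point of the jump interval. By the intermediate value theorem there are $n_k\to\infty$ and $s_k\to s$ with $\Lambda_j^{n_k}(s_k)=\lambda$. So $\lambda$ is a critical value of $F_s$ by Lemma~\ref{lem:PS}. This produces an interval of critical values, contrary to Lemma~\ref{lem:sard}. Hence $\Lambda_j$ is continuous.

Over a bounded interval, the graph of $\Lambda_j$ lies in the image of some $\mathcal K_R$ under the map $(v,\lambda,\tau)\mapsto(\tau q(v),\lambda)$. This image is definable and has finite vertical fibres. By (T4) and continuity, $\Lambda_j$ is definable on bounded intervals.

\subsubsection*{Step 3: Multiplicity}
We claim that if $\Lambda_j(s)=\Lambda_{j+1}(s)=\lambda$, then $F_s$ has infinitely many critical points with value $\lambda$. Suppose there are only finitely many. Let $U_\rho$ be the union of the open balls of radius $\rho$ in $H$ around them, where $\rho$ is so small that the closed balls of radius $2\rho$ are disjoint. Then $\gamma(S_n\cap\overline{U_{2\rho}})\le1$.

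By Lemma~\ref{lem:PS} there are $\delta,\eps>0$ with $2\eps<\delta\rho$ such that, for large $n$, the gradient $\nabla_nF_s$ has no zero in the compact set
\[
 A_n=\{v\in S_n\setminus U_\rho:|F_s(v)-\lambda|\le\eps\}
\]
and has norm at least $\delta$ on $A_n\cap\overline{U_{2\rho}}$. Fix such an $n$ with $\lambda-\eps<\Lambda_j^n(s)\le\Lambda_{j+1}^n(s)<\lambda+\eps$. Choose a compact symmetric $K\subset S_n$ with $\gamma(K)\ge n+j+1$ and $\max_KF_s<\lambda+\eps$. Then $K'=K\setminus U_{2\rho}$ has genus at least $n+j$.

Follow the negative gradient flow from $K'$. As long as $F_s>\lambda-\eps$, a trajectory cannot enter $U_\rho$, since crossing $U_{2\rho}\setminus U_\rho$ lowers $F_s$ by at least $\delta\rho>2\eps$. So it stays in $A_n$, where the gradient is bounded away from zero. After a fixed time, the flow therefore maps $K'$ into $\{F_s\le\lambda-\eps\}$. The flow is odd, so $\Lambda_j^n(s)\le\lambda-\eps$, a contradiction.

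\subsubsection*{Step 4: Selection of solutions}
Enumerate $\Z$ and treat the indices one after the other. For the index $j$ and $s>0$, consider the points of $\M$ with $\lambda=\Lambda_j(s)$ and $\tau q(v)=s$. Remove the finitely many points already chosen at this value of $s$, together with their images under $v\mapsto-v$. By Steps 1 and 3 the remaining set is nonempty. By Step 2 and Lemma~\ref{lem:sard}, these sets form a bounded definable family over each interval $(k-1,k]$, $k\ge1$. Choose a definable selection $(v_j(s),\Lambda_j(s),\tau_j(s))$ on each such interval and put $u_j=\sqrt{\tau_j}\,v_j$.

A nontrivial solution determines its value of $\lambda$, so $u_i(s)\ne\pm u_j(s)$ for $i\neq j$. As $s\to0$, Lemma~\ref{lem:sard} shows that $v_j(s)$ is bounded and $\tau_j(s)=s/q(v_j(s))\to0$. This proves (a), and (b) follows from (T2). By \eqref{eq:slope}, $\Lambda_j'=-q(v_j)<0$ outside the exceptional set, so $\Lambda_j$ is strictly decreasing.

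\subsubsection*{Step 5: Behaviour for large energy}
Let $\kappa>0$ almost everywhere on the open set $\omega\subset\Omega_+$. Fix $j\in\Z$ and $\lambda\in\R$, and put $b=a-\lambda(\cdot,\cdot)_c$. By \eqref{eq:ehr} there is $p\ge1$ such that $b(h,h)\le-\frac12\|h\|^2$ on the closed span $V_-$ of $\{e_i:i\le-p\}$. Choose $V_+\subset H_0^1(\omega)$ of dimension $p+|j|+1$ on which $b$ is positive definite. We claim that, for some $s$ and all large $n$,
\begin{equation}\label{eq:neg}
 b(w,w)<s\,q(w)\quad\text{for }w=h+P_ny,\quad (h,y)\in(V_-\cap H_n)\times V_+,\quad(h,y)\neq0.
\end{equation}

Otherwise there are $s_k,n_k\to\infty$ and $w_k=h_k+P_{n_k}y_k$ with $\|h_k\|+\|y_k\|=1$ and $b(w_k,w_k)\ge s_kq(w_k)$. We may assume $h_k\rightharpoonup h$ and $y_k\to y$. Since $q(w_k)\to0$, the function $h+y$ vanishes on $\omega$, and so $b(h+y,y)=0$. It follows that
\[
 0\le b(w_k,w_k)=b(h_k,h_k)-b(y,y)+o(1)\le-\tfrac12\|h_k\|^2-b(y,y)+o(1).
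\]
Thus $y=0$ and $h_k\to0$, which is impossible.

By \eqref{eq:neg}, the map $(h,y)\mapsto w$ is injective. Its range is a subspace of $H_n$ of dimension $n+|j|+1$, and $F_s<\lambda$ on the intersection of this subspace with $S$. Hence $\Lambda_j(s)\le\lambda$. As $\lambda$ was arbitrary, $\Lambda_j(s)\to-\infty$.

Now fix $\lambda$. For each $j$ with $\lambda_j>\lambda$ there is a unique $s_j>0$ with $\Lambda_j(s_j)=\lambda$. We have $s_j\to\infty$ as $j\to\infty$, because $\Lambda_j(s)\ge\beta_j(s)\to\infty$ for each $s$. This gives solutions whose energies tend to infinity.

Finally, take a sequence of nontrivial solutions at this $\lambda$ that minimizes the energy. By Lemma~\ref{lem:sard}, we may assume that the corresponding points $(v_k,\lambda,\tau_k)$ converge to some $(v,\lambda,\tau)\in\M$. If $\tau=0$, then $v$ is an eigenfunction. Testing the equation for $v_k$ with $v$ gives $\int\kappa v_k^3v\,dx=0$, hence $Q(v)=0$, contrary to \ref{C}. So $\tau>0$, and the least energy is attained. \qed

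\section{Two examples in 2D}\label{sec:ex}

We prove Theorem~\ref{thm:ex}, with $\K=\R$. Both examples use the following consequence of the properness of $\Pi$. Let $\mathcal K\subset\M$ be compact and relatively open, and suppose that it contains every fibre $\Pi^{-1}(0,\lambda_k)$ that it meets. Then $\Pi(\mathcal K)$ and $\Pi(\M\setminus\mathcal K)$ are disjoint closed sets. Hence $\Pi(\mathcal K)$ is a compact union of components of $\mathcal S^\R$.

\subsection{The linear problem}

We use polar coordinates $(r,\theta)$. Let $\sigma=-\frac12$ on $\Omega_-=\{r<\frac12\}$ and $\sigma=1$ on $\Omega_+=\{\frac12<r<1\}$. We verify \ref{B} by a reflection, as in \cite{BCC}. Extend $u$ by zero, put $u^*(x)=u(x/(4|x|^2))$, and define $\mathtt Tu=u$ on $\Omega_+$ and $\mathtt Tu=2u^*-u$ on $\Omega_-$. Then $\mathtt T^2=I$. With $X_\pm=\|\nabla u\|_{L^2(\Omega_\pm)}$, conformal invariance gives
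\[
 a(u,\mathtt Tu)\ge X_+^2+\tfrac12X_-^2-X_+X_-\ge\tfrac18(X_+^2+X_-^2).
\]

For radial $c$, each eigenspace splits according to angular frequencies $k\geq0$, with at most one radial profile $f_k$ for each $k$. Start with $c=1$ and a nonzero eigenvalue $\lambda$ in which some $k\ge1$ occurs. It exists because the eigenfunctions are complete. Normalize the finitely many profiles in $L^2(r\,dr)$. Near $r=0$, the profile $f_k$ is a multiple of a Bessel or modified Bessel function and vanishes exactly to order $k$. So the functions $f_k^2$ are distinct, and there is a bounded $h(r)$ for which the numbers $\int hf_k^2\,r\,dr$ are distinct.

For $c=1+\delta h$, the eigenvalues of these frequencies leave $\lambda$ with the distinct velocities $-\lambda\int hf_k^2\,r\,dr$, and the total multiplicity near $\lambda$ is preserved. Fixing a small $\delta>0$, we obtain a radial $c$ and a double eigenvalue $\lambda_j$ whose normalized eigenfunctions are
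\[
 \xi_\alpha=f(r)\cos(k\theta-\alpha),\qquad\alpha\in\R/2\pi\Z,
\]
for some $k\ge1$. The zeros of $f$ in $(0,1]$ are isolated, and $f'(1)\neq0$.

Since $\cos^4t=\frac38+\frac12\cos2t+\frac18\cos4t$, we can choose a trigonometric polynomial $\psi(\theta)$ so that $\partial_\alpha\int\psi\,\xi_\alpha^4\,dx$ is any prescribed linear combination of $\sin2\alpha$ and $\cos4\alpha$. We abbreviate $y=\sin2\alpha$, so that $\cos4\alpha=1-2y^2$.

\subsection{A loop at a double eigenvalue}

Let $\kappa_0=1+g(r)\cos k\theta$ with $g$ bounded. Then $\int\kappa_0\xi_\alpha^4\,dx$ does not depend on $\alpha$. The operator $\mathcal R$ in \eqref{eq:red} commutes with rotations and reflections. It therefore acts on the frequency $p$ through a bounded symmetric operator $\mathcal R_p$ on $L^2(r\,dr)$. With $\zeta=gf^3$ and $\vartheta=k\theta$ we have
\[
 \kappa_0\xi_\alpha^3=\xi_\alpha^3+\frac\zeta8\big[3\cos\alpha+3\cos(2\vartheta-\alpha)+\cos(2\vartheta-3\alpha)+\cos(4\vartheta-3\alpha)\big].
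\]
The first summand has frequencies $k,3k$, and the second has frequencies $0,2k,4k$. Consequently
\[
 \int_\Omega\kappa_0\xi_\alpha^3\,\mathcal R(\kappa_0\xi_\alpha^3)\,dx=\text{const}+\beta\cos2\alpha,\qquad
 \beta=\frac{3\pi}{64}\int_0^1\zeta\,(3\mathcal R_0+2\mathcal R_{2k})\zeta\;r\,dr.
\]

For $p\in\{0,2k\}$, the operator $\mathcal R_p$ is the inverse of the radial differential operator $L_p$, which equals $-\partial_r^2-r^{-1}\partial_r+p^2r^{-2}-\lambda_jc$ on $(\frac12,1)$. If $3\mathcal R_0+2\mathcal R_{2k}$ were zero, then $2L_0+3L_{2k}$ would vanish on $C_c^\infty(\frac12,1)$, which is false. By density there is a bounded $\zeta$, compactly supported in $\{f\ne0\}$, with $\beta\ne0$. We take $g=\zeta/f^3$. Scaling $\zeta$ makes $\|g\|_\infty$ as small as we please.

Now put $\kappa=\kappa_0+\eps\psi$, where
\[
 -\tfrac14\partial_\alpha\int_\Omega\psi\,\xi_\alpha^4\,dx=\beta(\cos4\alpha-2\sin2\alpha).
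\]
The reduction leading to \eqref{eq:red} is analytic in the additional parameter $\eps$, on a neighbourhood that is independent of small $\eps$. For $\tau=\eps T$ it gives, uniformly in $\alpha$ and $0<T\le4$,
\[
 \frac{\partial_\alpha\varphi}{\beta\eps\tau}=1-2y^2+(T-2)y+O(\eps).
\]
The main term is at least $\frac12$ on each of the sets
\[
 \{y=0\},\qquad\{T=4,\ y\ge0\},\qquad\{T\le\tfrac12,\ y\le0\}.
\]
So $\partial_\alpha\varphi$ has no zero with $T>0$ in these sets if $\eps>0$ is small. The circle $\{\tau=0\}$, together with the zeros satisfying $0<T\le4$ and $y\ge0$, therefore corresponds to a compact and relatively open set $\mathcal K\subset\M$. Its part in $\{\tau=0\}$ is exactly $\Pi^{-1}(0,\lambda_j)$. Hence $\mathcal C_j^\R\subset\Pi(\mathcal K)$, which proves (a).

\subsection{An arc between two simple eigenvalues}

Keep $c$ and replace $\sigma$ by $\sigma+\eps h(r)\cos2k\theta$, with a new bounded function $h$ supported in $(\frac12,1)$. Assumptions \ref{A} and \ref{B} persist for small $\eps>0$. We have
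\[
 \int_\Omega h(r)\cos(2k\theta)|\nabla\xi_\alpha|^2\,dx=\frac\pi2\cos2\alpha\int_0^1h\Big(f'^2-\frac{k^2f^2}{r^2}\Big)r\,dr.
\]
Since $f(1)=0\ne f'(1)$, we can choose $h$ so that this equals $-\cos2\alpha$. The double eigenvalue then splits into two simple eigenvalues, with displacements $\pm\eps+O(\eps^2)$. Their normalized eigenfunctions are $O(\eps)$-close in $H$ to the circle $\{\xi_\alpha\}$.

Fix a small $\eta>0$ and let $\kappa=1+\eta\psi$, where now $\frac14\partial_\alpha\int\psi\,\xi_\alpha^4\,dx=\cos4\alpha+2\sin2\alpha$. We perform the reduction of Section~\ref{sec:bif} with the perturbation of $a$ as a further small term. This gives
\[
 \varphi=\text{const}-\tfrac\eps2\cos2\alpha-\tfrac\tau4Q(\xi_\alpha)+O(\eps^2+\tau^2).
\]
For $\tau=\eps T/\eta$ we obtain, uniformly in $\alpha$ and $0\le T\le2$,
\[
 \eps^{-1}\partial_\alpha\varphi=y-T(1+2y-2y^2)+O(\eps).
\]
The main term is at most $-\frac1{10}$ on each of the sets
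\[
 \{y=-\tfrac1{10}\},\qquad\{T=2,\ y\ge-\tfrac1{10}\},\qquad\{T=0,\ y\le-\tfrac1{10}\}.
\]
For small $\eps$, the zeros with $0\le T\le2$ and $y\ge-\frac1{10}$ therefore correspond to a compact and relatively open set $\mathcal K\subset\M$. Its part in $\{\tau=0\}$ consists exactly of the normalized eigenpairs of the two simple eigenvalues. Both continua thus lie in the compact set $\Pi(\mathcal K)$, which contains no further trivial solution. By Rabinowitz' alternative \cite[Theorem~2.1]{MMV} they coincide. This proves (b). \qed

\section{Open problems}

\begin{enumerate}[(1)]
\item We have not proved an analogue of Theorem~\ref{thm:var} for sign-changing $\kappa$ in dimensions two and three. In that case $Q(v)$ no longer controls $G(v)$, and our proof of Lemma~\ref{lem:PS} fails. Do unbounded families of real solutions still exist?
\item For $\kappa>0$, does $\mathcal C_j^\C$ contain a solution for every $\lambda<\lambda_j$? Theorem~\ref{thm:bif} does not exclude that the path goes to infinity at bounded $\lambda$.
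\item The examples in Theorem~\ref{thm:ex} use a nonconstant $\kappa$. Can $\mathcal C_j^\R$ be bounded when $c$ and $\kappa$ are constant?
\item For $N\ge2$ all our results rely on Assumption \ref{B}. It would be interesting to know what remains true at critical contrasts, where it fails.
\end{enumerate}

\end{document}
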